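\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$K_6$ Minors of Triangulated Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all closed surfaces at once, the triangulations that have no $K_6$ minor. They are assembled by connected sums from two complete quadrangulations and two families of planar maps. It follows that on every surface other than the sphere, all $5$-connected triangulations and all $4$-representative triangulations have a $K_6$ minor.
\end{abstract}

\section{Introduction}

Wagner \cite{Wagner} described the graphs with no $K_5$ minor as clique-sums of planar graphs and copies of one further graph. No comparable description is known for $K_6$. J{\o}rgensen \cite{Jorgensen} conjectured that a $6$-connected graph with no $K_6$ minor can be made planar by deleting a vertex, and this is known for sufficiently large graphs \cite{KNTW}. Recently Kawarabayashi and Simon \cite{KS} showed that every non-planar $5$-connected graph contains $K_6$ minus an edge as a minor.

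For a graph on a surface, one may also use the embedding to force a $K_6$ minor. An embedding is \emph{$k$-representative} if every non-contractible closed curve meets the graph at least $k$ times. Fijav\v{z} and Mohar \cite{FM} found a $K_6$ minor in every $5$-connected $3$-representative graph on the projective plane. Krakovski and Mohar \cite{KM} found one in every $4$-representative graph on the projective plane, and in every $7$-representative graph on an arbitrary non-spherical surface. They suggested that $4$ should suffice in general.

Triangulations of the sphere are planar, so they do not even have a $K_5$ minor. Which triangulations of the other surfaces have no $K_6$ minor?

This question has been studied one surface at a time. Mukae and Nakamoto \cite{MN} proved that a triangulation of the projective plane (resp.\ the torus) has no $K_6$ minor exactly when it contains $K_4$ (resp.\ $K_5$) as a quadrangulation. Characterizations are also known for some further surfaces of small genus, among them the Klein bottle \cite{KMN}, the double torus \cite{NOO} and the nonorientable surface of genus $3$ \cite{MNOS}. They imply that $5$-connected triangulations and $4$-representative triangulations of these surfaces have $K_6$ minors. Their proofs start from the list of irreducible triangulations of the surface, and these lists grow very quickly with the genus. For a general surface, these papers leave open both the characterization and its two consequences.

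We begin with the consequences, which hold in a stronger form.

\begin{theorem}\label{thm:force}
Let $T$ be a triangulation of a closed surface other than the sphere, and suppose that $T$ has no $K_6$ minor. Then:

(i) $T$ has four pairwise adjacent vertices whose deletion disconnects it;

(ii) $T$ has a $3$-cycle that does not separate the surface;

(iii) if the surface is orientable, $T$ contains $K_5$ as a subgraph.

\noindent In particular, every $5$-connected triangulation and every $4$-representative triangulation of a non-spherical closed surface has a $K_6$ minor.
\end{theorem}

To state the characterization we allow quadrilateral faces as well. In this paper a \emph{map} $M$ is a simple graph embedded in a closed surface so that every face is a disk bounded by a cycle of length $3$ or $4$. Let $G(M)$ be the graph in which two vertices are adjacent if they lie on a common face. Thus $G(M)$ contains both diagonals of each $4$-face, and for a triangulation it is the usual graph.

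A \emph{connected sum} $M_1\# M_2$ is formed by removing the interior of one face from each of two disjoint maps and identifying the two boundary cycles. We require that the two faces have the same length and that the resulting graph be simple. The following maps are called \emph{basic}:
\begin{itemize}
\item[(a)] maps on the sphere in which some vertex lies on all the $4$-faces (this includes all triangulations of the sphere);
\item[(b)] maps on the sphere with exactly three $4$-faces, having diagonals $xy$, $yz$ and $zx$ respectively, for some three vertices $x,y,z$;
\item[(c)] the map $Q_4$ on the projective plane, whose graph is $K_4$ and whose faces are its three $4$-cycles;
\item[(d)] the map $Q_5$ on the torus, whose graph is the complete graph on $\mathbb{Z}_5$ and whose faces are the cycles $(i,i+1,i+3,i+2)$.
\end{itemize}
A map is \emph{constructible} if it is basic or a connected sum of two constructible maps.

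\begin{theorem}\label{thm:main}
For a map $M$ on any closed surface, $G(M)$ has no $K_6$ minor if and only if $M$ is constructible. In particular, a triangulation has no $K_6$ minor if and only if it is an iterated connected sum of basic maps.
\end{theorem}

Inserting a vertex of degree $4$ into each face of $Q_4$ or $Q_5$ gives constructible triangulations that are $4$-connected and $3$-representative. So neither constant in Theorem~\ref{thm:force} can be lowered.

As in the earlier work, we contract edges, and show that a copy of $Q_4$ or $Q_5$ cannot be lost when the contraction is undone. The main new point is that no list of irreducible triangulations is needed. Working with maps lets us reduce to a $5$-connected graph in which every edge lies in at least three $3$-cycles. We handle such graphs by the following result, which does not involve a surface. No step of the proof uses a computer.

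\begin{theorem}\label{thm:three}
Let $G$ be a $5$-connected graph in which every edge lies in at least three $3$-cycles. If $G$ has no $K_6$ minor, then $G$ consists of a planar triangulation and one more vertex adjacent to all the others.
\end{theorem}

For comparison, graphs in which every edge lies in at least four $3$-cycles always have a $K_6$ minor; see Nevo \cite{Nevo} and Albar and Gon\c{c}alves \cite{AG}.

\textbf{Outline.} Section~\ref{sec:prelim} collects the background on maps and minors, and contains the easy direction of Theorem~\ref{thm:main}. In Section~\ref{sec:frames} we follow the summands $Q_4$ and $Q_5$ through a vertex split. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, apart from an elementary lemma that is deferred to the Appendix. Section~\ref{sec:annulus} treats two disjoint $4$-faces on the sphere. Theorems~\ref{thm:main} and~\ref{thm:force} are proved in Section~\ref{sec:proof}.

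\section{Preliminaries}\label{sec:prelim}

\subsection{Maps}

Graphs are finite and simple, and surfaces are compact and connected. A set of vertices is \emph{connected} if it induces a connected subgraph, and two disjoint sets are \emph{adjacent} if some edge joins them. A \emph{cut} is a set of vertices whose deletion disconnects the graph. For a map $M$ these words refer to $G(M)$. For the embedded graph we speak of edges and cycles \emph{of $M$}, and of \emph{$M$-neighbors}. The boundary cycle of a face $F$ is $\partial F$, and its vertex set is $V(F)$.

\begin{definition}
The \emph{rotation} at a vertex $b$ is the cyclic order of its $M$-neighbors. If $abc$ is a path in $\partial F$, we call it a \emph{corner} of $F$ at $b$.
\end{definition}

Consecutive vertices of a rotation are adjacent in $G(M)$. Two distinct faces can share a corner at $b$ only if $b$ has exactly two $M$-neighbors.

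\begin{definition}\label{def:contract}
An edge $uv$ of $M$ is \emph{contractible} if the only faces containing both $u$ and $v$ are two $3$-faces $uvp$ and $uvq$ with $p\ne q$, and $p,q$ are the only common $M$-neighbors of $u$ and $v$. Merging $u$ and $v$ into a vertex $w$ and collapsing these two faces gives a map $M/uv$ on the same surface. We say that $M$ arises from $M/uv$ by a \emph{vertex split}.
\end{definition}

The graph $G(M/uv)$ is a minor of $G(M)$. Each face of $M/uv$ \emph{lifts} to a unique face of $M$. The rotation at $w$ is the union of two arcs from $p$ to $q$: the \emph{$u$-arc} consists of the $M$-neighbors of $u$ other than $v$, and the \emph{$v$-arc} is defined likewise.

\begin{lemma}\label{lem:cut}
Let $S$ be an inclusion-minimal cut of $G(M)$ with $|S|\le 4$. Then $S$ is the vertex set of a cycle $Z$ of $M$, and $M$ is a connected sum along $Z$ of two maps, each with fewer vertices than $M$.
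\end{lemma}

\begin{proof}
Let $C$ be a component of $G(M)-S$. Color a face red if it meets $C$, and blue otherwise. Let $Z$ be formed by the edges of $M$ that lie between a red face and a blue face. A vertex outside $S$ sees faces of one color only. By minimality, a vertex of $S$ has a neighbor in every component of $G(M)-S$, so it sees both colors. Hence $V(Z)=S$, and all degrees in $Z$ are positive and even. As $|S|\le4$, the graph $Z$ is a cycle.

Around each vertex of $S$ the red faces therefore form one interval. So the red faces form a surface with boundary $Z$, and so do the blue faces. Capping each with a disk gives the two maps. One of them misses $C$, and the other misses the remaining components.
\end{proof}

\subsection{Graph Minors}

We exhibit a $K_t$ minor by its \emph{branch sets}: $t$ disjoint, connected, pairwise adjacent sets of vertices. We use Menger's theorem, and the fact that gluing two graphs with no $K_t$ minor along a clique creates no $K_t$ minor; see \cite{Diestel}. Two more classical results are needed.

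\begin{theorem}[Dirac \cite{Dirac}]\label{thm:dirac}
A graph of minimum degree at least $3$ contains a subdivision of $K_4$.
\end{theorem}

For a cycle $Z$, a \emph{$Z$-cross} is a pair of disjoint paths whose ends alternate on $Z$ and which have no other vertices on $Z$. The next statement is a special case of the two paths theorem of Jung, Seymour, Shiloach, Thomassen, and Robertson and Seymour.

\begin{theorem}[see {\cite[Theorem 1.3]{KTW}}]\label{thm:twopaths}
Let $Z$ be a cycle in a graph $H$. Suppose that for every set $S$ of at most three vertices, every component of $H-S$ meets $Z$. Then either $H$ has a $Z$-cross, or $H$ can be drawn in the plane with $Z$ bounding a face.
\end{theorem}

\begin{proposition}\label{prop:easy}
If $M$ is constructible, then $G(M)$ has no $K_6$ minor.
\end{proposition}

\begin{proof}
The graph $G(M_1\# M_2)$ is contained in the graph obtained by gluing $G(M_1)$ and $G(M_2)$ along a clique. So we may assume that $M$ is basic. In cases (c) and (d) there are too few vertices. In case (a), deleting the common vertex leaves a planar graph.

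In case (b), deleting the edges $xy,yz,zx$ leaves a planar graph $H$. Suppose that $G(M)$ has a $K_6$ minor. If $x,y,z$ lie in three different branch sets, then $H$ has a $K_{3,3}$ minor. Otherwise some five branch sets together contain at most one of $x,y,z$, and $H$ has a $K_5$ minor. Both are impossible.
\end{proof}

\section{Frames and Vertex Splits}\label{sec:frames}

\subsection{Frames}

\begin{definition}
Let $Q\in\{Q_4,Q_5\}$. A \emph{$Q$-frame} of a map $M$ is a copy of the graph of $Q$ in $M$, together with a partition of the faces of $M$ into \emph{regions} $R_F$, one for each face $F$ of $Q$. We require each $R_F$ to be a connected surface with boundary $\partial F$, whose interior misses the graph of $Q$.

We write $W$ for the vertex set of the frame, and $I_F$ for the set of vertices interior to $R_F$.
\end{definition}

\begin{lemma}\label{lem:frameexists}
Every non-spherical constructible map has a frame. If the map is orientable, it has a $Q_5$-frame.
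\end{lemma}

\begin{proof}
We use induction on the construction. The maps $Q_4$ and $Q_5$ are their own frames. If $M=M_1\# M_2$, then one summand, say $M_1$, is non-spherical, and it is orientable if $M$ is. In a frame of $M_1$, replace the face used for the sum by the remaining faces of $M_2$. This gives a frame of $M$.
\end{proof}

\begin{lemma}\label{lem:regions}
Every frame has the following properties.

(i) The sets $I_F$ partition $V(M)\setminus W$, and all neighbors of a vertex of $I_F$ lie in $I_F\cup V(F)$.

(ii) If $I_F=\emptyset$, then $R_F$ is a single $4$-face.

(iii) If $I_F\neq\emptyset$, then $I_F$ is connected and meets every face of $R_F$. In particular, it is adjacent to every vertex of $F$.
\end{lemma}

\begin{proof}
All faces at a vertex of $I_F$ belong to $R_F$, which gives (i). Since the graph of $Q$ is complete and that of $M$ is simple, every interior edge of $R_F$ has an end in $I_F$. This gives (ii).

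For (iii), let $C$ be a component of $G(M)[I_F]$. If a face meets $C$, then all its vertices in $I_F$ belong to $C$. Hence the faces across its interior edges meet $C$ too. As $R_F$ is a connected surface, all its faces meet $C$, and $C=I_F$.
\end{proof}

\subsection{When does a frame survive?}

We use the notion of a subgraph surviving a vertex split, as in Keehn and Nevo \cite[Section 3.1]{KN}. In the notation of Definition~\ref{def:contract}, a frame of $M/uv$ \emph{survives} if $w\notin W$, or if one of $u,v$ is an $M$-neighbor of every vertex of $W\setminus\{w\}$. For triangulations of the projective plane and the torus, the next proposition is essentially due to Mukae and Nakamoto \cite{MN}. Here the regions may have any genus.

\begin{proposition}\label{prop:survive}
Let $M$ be a map such that $G(M)$ has no $K_6$ minor and every edge of $G(M)$ is an edge of $M$. If $uv$ is contractible, then every frame of $M/uv$ survives.
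\end{proposition}

\begin{proof}
Suppose not. Then $w\in W$, and $W_0=W\setminus\{w\}$ contains a vertex $x$ not adjacent to $v$ and a vertex $y$ not adjacent to $u$. Necessarily $x\ne y$.

Say that a region $R_F$ is \emph{attached to $u$} if one of its faces lifts to a face containing $u$. In that case, by Lemma~\ref{lem:regions}(ii) and (iii), the set $\{u\}\cup I_F$ is connected in $G(M)$ and adjacent to every vertex of $V(F)\setminus\{w\}$. The same applies to $v$. The two regions along the edge $wx$ are attached to $u$, and the two regions along $wy$ are attached to $v$.

\underline{A $Q_4$-frame.} Let $R_F$ be the region along both $wx$ and $wy$. Let $R_{F'}$ be the other region along $wx$, and $R_{F''}$ the other region along $wy$. Each face of $Q_4$ contains all of $W$. Since $u$ is not adjacent to $y$, the set $I_F$ is nonempty. It is therefore connected and adjacent to $u$, to $v$ and to each vertex of $W_0$. The three vertices of $W_0$ and the sets
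\[
I_F,\qquad \{u\}\cup I_{F'},\qquad \{v\}\cup I_{F''}
\]
are the branch sets of a $K_6$ minor, a contradiction.

\underline{A $Q_5$-frame.} Let $x_0,x_1,x_2,x_3$ be the vertices of $W_0$ in their order around $w$. We claim that $x$ and $y$ can be chosen opposite in this order. Otherwise we may assume that $x=x_0$ and $y=x_1$, that $x_2$ is adjacent to $u$, and that $x_3$ is adjacent to $v$. The $u$-arc contains $x_0$ and $x_2$ but not $x_1$, so it contains $x_3$ in its interior. Then $x_3$ is not adjacent to $v$, which proves the claim.

So the four regions at $w$ split into a pair attached to $u$ and a pair attached to $v$. Add the interior vertices of the first pair to $u$, and those of the second pair to $v$. Any two faces of $Q_5$ together cover $W$, so both resulting sets are adjacent to every vertex of $W_0$. With the four vertices of $W_0$ they give a $K_6$ minor, again a contradiction.
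\end{proof}

\section{Graphs with Every Edge in Three Triangles}\label{sec:three}

A \emph{wheel} consists of a chordless cycle, the \emph{rim}, and a \emph{hub} adjacent to all its vertices. The \emph{prism} consists of two disjoint $3$-cycles joined by a perfect matching. The following lemma is close to a result of L\'ev\^eque, Maffray and Trotignon \cite{LMT}; a direct proof is in the Appendix.

\begin{lemma}\label{lem:critical}
Let $H$ have minimum degree at least $3$, and suppose that $H-s$ has no $K_4$ minor for every vertex $s$. Then $H$ is a wheel, the prism, or $K_{3,3}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In Step 1 we make a standard extremal choice, which goes back to Mader \cite{Mader}. In Steps 2 and 3 we use it to find a vertex whose neighbors induce a wheel, and in Step 4 we delete the hub.

\underline{Step 1.} The graph $G$ has at least six vertices and no $K_6$ minor, so it is not complete. Choose a maximal connected set $C$ such that some vertex outside $C$ is not adjacent to $C$. Let $S$ be the set of vertices outside $C$ that are adjacent to $C$, and let $X\neq\emptyset$ be the set of remaining vertices. As $S$ is a cut, $|S|\ge5$.

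For $s\in S$, maximality shows that $C\cup\{s\}$ is adjacent to all other vertices. Hence every vertex of $S$ is adjacent to every vertex of $X$, and
\begin{equation}\label{eq:noK5}
G[S\cup X]-s\ \text{ has no $K_5$ minor, for every } s\in S.
\end{equation}
Note that all neighbors of a vertex of $X$ lie in $S\cup X$.

\underline{Step 2.} Suppose that $X$ spans an edge. If $S$ were independent, then counting the $3$-cycles on edges between $X$ and $S$ would show that $G[X]$ has minimum degree at least $3$. By Theorem~\ref{thm:dirac} this contradicts (\ref{eq:noK5}). So $S$ spans an edge, and now (\ref{eq:noK5}) shows that $G[X]$ is a forest.

Let $v\in X$ have exactly one neighbor $x$ in $X$. Counting the $3$-cycles on the edges from $v$ to $S$ shows that $G[S]$ has minimum degree at least $2$, so it contains a cycle. Any such cycle gives a $K_5$ minor together with $v$ and $x$, so by (\ref{eq:noK5}) it passes through all of $S$. Thus $G[S]$ is a chordless cycle, and the neighbors of $v$ induce a wheel with hub $x$.

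\underline{Step 3.} Suppose that $X$ is independent, and let $v\in X$. The neighbors of $v$ induce the graph $H=G[S]$, which has minimum degree at least $3$. By (\ref{eq:noK5}), Lemma~\ref{lem:critical} applies to $H$. We show that $H$ is a wheel.

Otherwise $H$ is the prism or $K_{3,3}$. In both cases $H$ has a perfect matching $a_1b_1,a_2b_2,a_3b_3$ whose edges lie in no $3$-cycle of $H$, and such that the ends of any two of these edges induce a $4$-cycle. Every edge of $H$ lies in at most one $3$-cycle of $H$. Put $D=V(G)\setminus(S\cup\{v\})$. Then the ends of every edge of $H$ have a common neighbor in $D$, and the set $Y$ of common neighbors of $a_1$ and $b_1$ in $D$ has at least two elements. Moreover:

\begin{quote}
$(*)$ Let $D_1,D_2\subseteq D$ be disjoint connected sets, each adjacent to both $a_1$ and $b_1$. For $j\in\{2,3\}$, it is impossible that one of them is adjacent to $a_j$ and the other to $b_j$.
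\end{quote}

Indeed, otherwise $D_1$ and $D_2$ could be contracted to supply the two diagonals of the $4$-cycle on $a_1,b_1,a_j,b_j$. The vertex $v$ and the third edge of the matching would then complete a $K_6$ minor.

If $X$ contained a vertex $v'\neq v$, then $C$ and $\{v'\}$ would violate $(*)$. So $D=C$ is connected. The graph $G-\{v,a_1,b_1\}$ is $2$-connected, so it has two disjoint paths from $Y$ to $\{a_2,b_2,a_3,b_3\}$, each meeting the latter set only in its last vertex. Delete the last vertices, and extend what remains to a partition of $D$ into connected sets $D_1,D_2$. Each part is adjacent to $a_1$, to $b_1$ and to at least one of $a_2,b_2,a_3,b_3$.

For $j\in\{2,3\}$, one part contains a common neighbor of $a_j$ and $b_j$. By $(*)$ the other part is adjacent to neither of them. Hence, up to renaming, all neighbors of $a_2,b_2$ in $D$ lie in $D_1$, and all neighbors of $a_3,b_3$ in $D$ lie in $D_2$. But some edge of $H$ joins $\{a_2,b_2\}$ to $\{a_3,b_3\}$, and its ends have a common neighbor in $D$. This is a contradiction.

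\underline{Step 4.} We now have a vertex $v$ whose neighbors induce a wheel, with hub $x$ and rim $Z$. A $Z$-cross in $G-\{v,x\}$ would give a $K_4$ minor with all branch sets meeting $Z$, and hence a $K_6$ minor in $G$. If deleting at most three vertices from $G-\{v,x\}$ left a component missing $Z$, then these vertices and $x$ would separate that component from $v$ in $G$, which is impossible. So by Theorem~\ref{thm:twopaths}, $G-\{v,x\}$ has a plane drawing with $Z$ bounding a face. Placing $v$ in this face shows that $G-x$ is planar.

As $G-x$ is $4$-connected, each of its $3$-cycles bounds a face. Each edge of $G-x$ lies in three $3$-cycles of $G$, so it lies on two triangular faces and both its ends are adjacent to $x$. The theorem follows.
\end{proof}

\section{Two Disjoint Quadrilaterals on the Sphere}\label{sec:annulus}

Let $F,F'$ be disjoint $4$-faces of a map on the sphere. Take an arc from the interior of $F$ to the interior of $F'$, in general position. Call a closed walk \emph{essential} if it crosses this arc an odd number of times. This does not depend on the arc, and a cycle is essential exactly when it separates $F$ from $F'$. Every essential closed walk contains an essential cycle.

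\begin{definition}
The map is \emph{taut} with respect to $F,F'$ if $\partial F$ and $\partial F'$ are its only essential cycles of length at most $4$.
\end{definition}

Triangulated annuli between two $4$-cycles also arise for the Klein bottle; compare \cite{KMN}.

\begin{proposition}\label{prop:annulus}
Let $M$ be taut with respect to $F,F'$, and suppose that all its other faces are $3$-faces. Then $G(M)$ has a $K_6$ minor.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. Call a vertex \emph{inner} if it lies on neither $F$ nor $F'$.

\underline{Step 1: reductions.} Every $3$-cycle of $M$ has $F$ and $F'$ on the same side. Deleting the vertices on its other side preserves the hypotheses, so we may assume that every $3$-cycle bounds a face. Then every edge $e$ at an inner vertex is contractible, and $F,F'$ remain disjoint $4$-faces of $M/e$. We may assume that $M/e$ is not taut. A cycle that witnesses this lifts to an essential cycle of $M$, and since $M$ is taut, the lift is a $5$-cycle through $e$. Thus every edge at an inner vertex lies on an essential $5$-cycle.

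\underline{Step 2: inner vertices.} We show that each inner vertex $v$ forms a face with some edge of $F$. By symmetry, it then also forms a face with some edge of $F'$.

Consider sets $A$ of faces with $F\in A$ and $F'\notin A$. Let $\partial A$ be the set of edges lying on exactly one face of $A$. It is an edge-disjoint union of cycles, at least one of them essential. So $|\partial A|\ge4$, with equality only when $A=\{F\}$ or $A$ consists of all faces except $F'$. For two such sets,
\begin{equation}\label{eq:sub}
|\partial(A\cap B)|+|\partial(A\cup B)|=|\partial A|+|\partial B|-2m,
\end{equation}
where $m$ counts the edges between a face of $A\setminus B$ and a face of $B\setminus A$.

Let $\mathcal A$ be the family of those $A$ for which $\partial A$ is a $5$-cycle through $v$, and let $A,B\in\mathcal A$. Each of $A,B$ contains a nonempty proper interval of the faces around $v$. Suppose that these intervals have no face in common. There are three possibilities, each contradicting (\ref{eq:sub}).
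\begin{itemize}
\item They abut along two edges. Then the right side is at most $6$.
\item They abut along one edge. Then the right side is at most $8$. The left side is at least $9$, since $\partial(A\cup B)$ passes through $v$.
\item They do not abut. Then $\partial(A\cup B)$ has four edges at $v$, so it contains two edge-disjoint cycles and has at least $7$ edges. The left side is at least $11$.
\end{itemize}
So the intervals share a face. Passing to complements and exchanging $F$ with $F'$, we see that they do not cover all faces at $v$. Thus $\partial(A\cap B)$ and $\partial(A\cup B)$ both pass through $v$, and both have at least $5$ edges. By (\ref{eq:sub}), $A\cap B\in\mathcal A$.

Hence the intersection $A_0$ of all members of $\mathcal A$ belongs to $\mathcal A$. By Step 1, every edge at $v$ lies on a face outside $A_0$. So $A_0$ contains exactly one face $vpq$ at $v$. Removing this face from $A_0$ shortens the boundary, so $A_0=\{F,vpq\}$ and $pq$ is an edge of $F$.

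\underline{Step 3: the minor.} Write $F=f_1f_2f_3f_4$, and let $f_if_{i+1}w_i$ be the other face on the edge $f_if_{i+1}$, with indices modulo $4$. Tautness has two consequences.

First, two opposite vertices of $F$ are joined by no path of $M$ of length at most $2$, other than the two halves of $\partial F$. Such a path would form a short essential cycle with one of the halves. The same holds for $F'$. In particular, $w_1,\dots,w_4$ are distinct and not on $F$.

Second, $w_1w_3$ is not an edge of $M$. Otherwise the cycles $f_2w_1w_3f_3$ and $f_1w_1w_3f_4$, together with the boundaries of two $3$-faces, would sum to $\partial F$ modulo $2$, and one of them would be essential. Likewise $w_2w_4$ is not an edge of $M$.

If $w_i$ lies on $F'$, mark this vertex. If $w_i$ is inner, mark an edge of $F'$ with which it forms a face. The four marked objects are distinct. We claim that no path of marked edges joins two marked vertices. Such a path has length $1$ or $2$. In the first case three of the $w_i$ form a $3$-cycle of $M$, contrary to the second consequence. In the second case the ends of the path are opposite on $F'$, so they have no common $M$-neighbor on $F$, and we may assume that they are $w_1$ and $w_3$. Let $r$ be the middle vertex of the path and $r'$ the fourth vertex of $F'$. Then $f_1w_1r'w_3f_3$ and $f_2w_2rw_4f_4$ form a $\partial F$-cross in $M$, which is impossible on the sphere. This proves the claim.

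We can therefore choose distinct vertices $t_1,\dots,t_4$ of $F'$ such that $t_i=w_i$ if $w_i$ lies on $F'$, and $t_i$ is an end of the edge marked for $w_i$ otherwise. To do so, root each component of the marked edges at its marked vertex (anywhere, if it has none), and give each edge its end farther from the root. If all four edges are marked, orient $\partial F'$ instead. The four vertices of $F$ and the sets
\[
\{w_1,t_1,t_3,w_3\},\qquad\{w_2,t_2,t_4,w_4\}
\]
are the branch sets of a $K_6$ minor in $G(M)$.
\end{proof}

\section{The Characterization}\label{sec:proof}

By Proposition~\ref{prop:easy}, only one direction of Theorem~\ref{thm:main} remains. Suppose that it fails. In this section $M$ is a map that is not constructible, although $G=G(M)$ has no $K_6$ minor. We choose $M$ with as few vertices as possible and, subject to this, with as few $4$-faces as possible.

\subsection{First reductions}

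\begin{lemma}\label{lem:min}
(i) Every vertex has at least three $M$-neighbors, and the vertex set of a face is never contained in that of another face.

(ii) $M$ has at least six vertices.

(iii) $G$ is $4$-connected, contains no $K_5$, and has no cut that is a clique.

(iv) Suppose that $M=M_1\# M_2$ along a $4$-cycle $Z$, and that both summands have fewer vertices than $M$. Then one of the graphs $G[V(M_i)]$ has no $Z$-cross.
\end{lemma}

\begin{proof}
\underline{(i):} Suppose that $b$ has only two $M$-neighbors $a,c$. If the two faces at $b$ have the same boundary, then $M$ is a sphere with two faces, which is basic. Otherwise these faces are $abc$ and $abcd$, or $abcd$ and $abcd'$ with $d\ne d'$. Deleting $b$ merges them into one face and gives a map $M'$. The graph $G(M')$ is a minor of $G$, as one sees by contracting $bd$. So $M'$ is constructible. But $M$ is the sum of $M'$ and a spherical map with three faces, all containing $a$, a contradiction.

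Consequently no two faces share a corner. If the vertex set of one face is contained in that of another, they must then be $4$-faces $abcd$ and $abdc$. Their union is a M\"obius band bounded by the cycle $acbd$. Replacing the band by a single face gives a map $M'$ with $G(M')=G$ and with fewer $4$-faces. Then $M=M'\# Q_4$ is constructible, a contradiction.

\underline{(ii):} If $M$ has at most four vertices, then by (i) it is the tetrahedron, which is basic. Suppose that $M$ has five vertices and $e$ edges, and let $t$ and $q$ count its $3$-faces and $4$-faces. Then $8\le e\le10$ and $2e=3t+4q$, so
\[
(q,t,e)\in\{(0,6,9),\,(1,4,8),\,(2,4,10),\,(3,2,9),\,(4,0,8),\,(5,0,10)\}.
\]
For $q\le1$, Euler's formula shows that $M$ is spherical, hence basic. In general, by (i), the $4$-faces miss $q$ distinct vertices, and the $3$-faces are distinct triples containing all these $q$ vertices. This excludes $q=2$ and $q=3$.

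For $q=4$, one vertex $h$ has degree $4$ in $M$ and the others have degree $3$, so the graph of $M$ is a wheel with hub $h$. A $4$-cycle through $h$ uses two opposite spokes. Hence two of the four faces share a corner, which is impossible.

For $q=5$, let $x_0,x_1,x_2,x_3$ be the rotation at a vertex $h$. The face with corner $x_jhx_{j+1}$ has fourth vertex $x_{j-1}$ or $x_{j+2}$. Consecutive faces have different vertex sets, so the same alternative holds for all $j$. After reversing the rotation if necessary, these faces are $hx_jx_{j-1}x_{j+1}$. Each edge lies on two faces, so the fifth face is $x_0x_1x_2x_3$. Thus there is only one such map, and it is the basic map $Q_5$.

\underline{(iii):} Suppose that $G$ has a cut that has at most three vertices, or is a clique on four vertices. By Lemma~\ref{lem:cut}, a minimal cut inside it is a clique, and it yields $M=M_1\# M_2$ with smaller summands. Both $G(M_i)$ are subgraphs of $G$, so both $M_i$ are constructible, a contradiction. If $G$ contained a $K_5$, then by (ii) there would be a component outside it. That component is either adjacent to all five vertices, giving a $K_6$ minor, or is cut off by a smaller clique. So $G$ contains no $K_5$, and (iii) follows.

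\underline{(iv):} A $Z$-cross in $G[V(M_1)]$ can be contracted to the two diagonals of $Z$, which shows that $G(M_2)$ is a minor of $G$. If both sides had a $Z$-cross, both summands would be constructible.
\end{proof}

\subsection{The sphere}

\begin{proposition}\label{prop:sphere}
$M$ is not a map on the sphere.
\end{proposition}

\begin{proof}
Suppose that it is. Since $M$ is not basic, it has $4$-faces, and no vertex lies on all of them.

\underline{Step 1: short cycles.} We establish three facts.
\begin{itemize}
\item[(S1)] Every $3$-cycle of $M$ bounds a face.
\item[(S2)] No $4$-cycle of $M$ has, on each of its sides, both a $4$-face and a vertex off the cycle.
\item[(S3)] If $abcd$ is a $4$-face, then $ac$ is not an edge of $M$, and $b,d$ are the only common $M$-neighbors of $a$ and $c$. No other face contains both $a$ and $c$.
\end{itemize}
The vertex set of a cycle of $M$ with vertices on both sides is a cut of $G$, so (S1) follows from $4$-connectivity.

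A cycle $Z$ violating (S2) expresses $M$ as a sum of two smaller maps. On either side, Menger's theorem gives four disjoint paths in $G$ from the vertices of the $4$-face to $Z$, and these paths stay on that side. As the face spans a clique, they combine into a $Z$-cross. This contradicts Lemma~\ref{lem:min}(iv).

For (S3), an edge $ac$ would make $abc$ a face, contrary to Lemma~\ref{lem:min}(i). A third common $M$-neighbor $z$ would divide the complement of the face $abcd$ into two disks, bounded by $abcz$ and $adcz$. Some $4$-face avoids $a$. It lies in one of these disks, say the first, and has a vertex in its interior. Then $abcz$ violates (S2). Finally, another face containing $a$ and $c$ would now have vertex set $\{a,b,c,d\}$, which Lemma~\ref{lem:min}(i) excludes.

\underline{Step 2: any two $4$-faces meet.} Suppose that $F$ and $F'$ are disjoint $4$-faces. By (S1) and (S2), $M$ is taut with respect to them. We add a diagonal to each of the other $4$-faces, one at a time. By (S3) the graph stays simple. It suffices to show that the map can be kept taut, for then Proposition~\ref{prop:annulus} gives a $K_6$ minor in $G$.

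Suppose that neither diagonal of a face $abcd$ can be added. Then the current map has paths from $a$ to $c$ and from $b$ to $d$, each of length at most $3$, that form essential cycles with the respective diagonals. These paths share a vertex $z$. Split them at $z$ into paths $P_a,P_c$ and $P_b,P_d$, named by their other ends. Choose the arc from $F$ to $F'$ disjoint from the closed face $abcd$. Exactly one of $P_a,P_c$ crosses it an odd number of times, and so does exactly one of $P_b,P_d$.

After exchanging $b$ and $d$ if necessary, the closed walks formed by $P_a,ab,P_b$ and by $P_c,cd,P_d$ are therefore both essential. Their total length is at most $8$, so each of them is $\partial F$ or $\partial F'$. Both contain $z$, so they coincide. Hence $F$ or $F'$ has vertex set $\{a,b,c,d\}$, contrary to Lemma~\ref{lem:min}(i).

\underline{Step 3: three $4$-faces with no common vertex.} Given three such faces, choose any vertex in each of the pairwise intersections. Call the chosen vertices $x,y,z$, and name the faces $F_{xy},F_{yz},F_{zx}$ after the two chosen vertices that they contain. The vertices $x,y,z$ are distinct and pairwise adjacent in $G$. We claim that each of the pairs $xy,yz,zx$ is a diagonal of its face. Let $k$ be the number of pairs that are diagonals; the other pairs are edges of their faces. By (S3), $k\ne1$.

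Suppose that $k=0$. Then $xyz$ is a face by (S1). Let $L_x$ be the set of $M$-neighbors of $x$ other than $y,z$, and define $L_y,L_z$ likewise. These sets are intervals of rotations, hence connected. They are disjoint, since by (S1) a vertex of $L_x\cap L_y$, say, would give a third face on the edge $xy$. The face $F_{xy}$ consists of $x$, $y$, a vertex of $L_x$ and a vertex of $L_y$, and similarly for the other two faces. Thus $\{x\},\{y\},\{z\},L_x,L_y,L_z$ are the branch sets of a $K_6$ minor.

Suppose that $k=2$, with $yz$ the pair that is an edge. Draw the diagonals $xy$ and $zx$ inside their faces. With the edge $yz$ they form a simple closed curve. Call the side containing $F_{yz}$ its inside. Let $L_y$ and $L_z$ be the sets of $M$-neighbors of $y$ and of $z$ strictly inside the curve, and let $L_x$ be the set of $M$-neighbors of $x$ strictly outside it. Again these sets are connected. A vertex of $L_y\cap L_z$ would form with $yz$ a $3$-face inside the curve, but the face on that side of $yz$ is $F_{yz}$. So the three sets are disjoint. As before, $F_{xy}$ meets $L_x$ and $L_y$, the face $F_{yz}$ meets $L_y$ and $L_z$, and $F_{zx}$ meets $L_z$ and $L_x$. We obtain a $K_6$ minor in the same way. Hence $k=3$.

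\underline{Step 4.} Take a minimal family $F_1,\dots,F_m$ of $4$-faces with no common vertex. By Step 2, $m\ge3$. Let $v_i$ lie on all of these faces except $F_i$. If $m\ge4$, then two of $v_2,v_3,v_4$ form a diagonal of $F_1$, and they also lie together on one of $F_2,F_3,F_4$. This contradicts (S3). So $m=3$, and we use the notation of Step 3.

As Step 3 applies to every choice of the three vertices, $x$ is the only common vertex of $F_{xy}$ and $F_{zx}$. Suppose that $M$ has a fourth $4$-face $F$. By (S3), $F$ contains at most one of $x,y,z$, so we may assume that it avoids $x$ and $y$. Then $F,F_{xy},F_{zx}$ have no common vertex. By Step 3, $F$ meets $F_{xy}$ in the vertex opposite to $x$, namely $y$, a contradiction. So $M$ has exactly three $4$-faces and is basic of type (b), contrary to the choice of $M$.
\end{proof}

\subsection{The other surfaces}

From now on $M$ is non-spherical. Consider any map $M'$ on the same surface that precedes $M$ in our ordering and for which $G(M')$ is a minor of $G$. Such a map is constructible, so it has a frame by Lemma~\ref{lem:frameexists}.

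\begin{proposition}\label{prop:irreducible}
(i) Every edge of $G$ is an edge of $M$.

(ii) Every edge of $G$ lies in at least three $3$-cycles.

(iii) $G$ is $5$-connected.
\end{proposition}

\begin{proof}
\underline{(i):} Suppose that $abcd$ is a face and $ac$ is not an edge of $M$. Draw $ac$ inside this face to get a map $M'$ with fewer $4$-faces. Then $G(M')$ is either $G$ or $G$ minus the edge $bd$. So $M'$ has a frame, and it is a $Q_4$-frame because $G$ contains no $K_5$. By Lemma~\ref{lem:min}(iii), $G-W$ is connected.

If at least two regions have interior vertices, then by Lemma~\ref{lem:regions}(i) the edge $bd$ must join two of the sets $I_F$. By Lemma~\ref{lem:regions}(iii), these two sets and the four vertices of $W$ give a $K_6$ minor. Otherwise two regions are single $4$-faces. They are faces of $M$ with the same vertex set, contrary to Lemma~\ref{lem:min}(i).

\underline{(ii):} Suppose that the ends of an edge $uv$ have at most two common neighbors. By Lemma~\ref{lem:min}(i), the two faces on $uv$ are then $3$-faces $uvp$ and $uvq$ with $p\neq q$, and no other face contains both $u$ and $v$. So $uv$ is contractible, and $M/uv$ has a frame. By Proposition~\ref{prop:survive} this frame survives. In particular $G$ contains a clique of size $|W|$, so it is a $Q_4$-frame. We find two faces of $M$ with the same vertex set, which contradicts Lemma~\ref{lem:min}(i).

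Suppose first that the merged vertex $w$ is not in $W$. Then $G(M/uv)-W$ is a contraction of the connected graph $G-W$. So at most one region has interior vertices. Two other regions are single faces, and they lift to faces with vertex set $W$.

Now let $w\in W$. We may assume that $W'=(W\setminus\{w\})\cup\{u\}$ is a clique in $G$. Then no vertex of $W$ lies in the interior of the $v$-arc. Hence the faces of $M/uv$ whose lifts contain $v$ all belong to one region. Every neighbor of $v$ other than $u$ lies on such a face, so $v$ has no neighbor interior to the other two regions. Since $G-W'$ is connected and contains $v$, Lemma~\ref{lem:regions}(i) shows that these two regions have no interior vertices. They are single faces, and they lift to faces with vertex set $W'$.

\underline{(iii):} Suppose that $G$ has a cut with four vertices. It is a minimal cut, so Lemma~\ref{lem:cut} gives $M=M_1\# M_2$ along a $4$-cycle $Z$, with smaller summands. By Lemma~\ref{lem:min}(iv) we may assume that $H=G[V(M_1)]$ has no $Z$-cross. The vertices of $H$ off $Z$ have all their neighbors in $H$, and $G$ is $4$-connected. So Theorem~\ref{thm:twopaths} gives a plane drawing of $H$ with $Z$ bounding the outer face.

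By (ii), an edge of $H$ with an end off $Z$ lies in three $3$-cycles of $H$. Two of them bound disks on the same side of this edge, so one of them has a vertex in its interior. That $3$-cycle is a cut of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:sphere} and~\ref{prop:irreducible} and Theorem~\ref{thm:three}, the graph of $M$ consists of a $4$-connected plane triangulation $\Pi$ and a vertex $x$ adjacent to all of its vertices. Every $4$-face of $M$ spans a $K_4$. Since $G$ contains no $K_5$, every $4$-face contains $x$.

The neighbors of a vertex $a$ of $\Pi$ induce a wheel in $G$ with hub $x$. The rotation at $a$ in $M$ is a Hamiltonian cycle of this wheel. So it is obtained from the rim by inserting $x$ between two consecutive vertices $b,c$. We say that $a$ is \emph{open} in the face $abc$ of $\Pi$. A corner of a face of $\Pi$ is also a corner in $M$ exactly when its middle vertex is not open in that face.

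Fix a face $abc$ of $\Pi$ in which some vertex is open. It is not a face of $M$. So if $b$, say, is not open in it, then the corner $abc$ belongs to the $4$-face $xabc$. By Lemma~\ref{lem:min}(i), at most one face of $M$ has vertex set $\{x,a,b,c\}$. Hence at least two of the three vertices are open, say $a$ and $c$.

Let $acd$ be the other face of $\Pi$ on $ac$. In $M$, the vertices $x,c,d$ are consecutive around $a$, and $x,a,d$ are consecutive around $c$. So the two faces of $M$ on $ac$ are either $xac$ and $dac$, or $xacd$ and $dacx$. Lemma~\ref{lem:min}(i) excludes the second possibility. Thus $xac$ is a face of $M$.

If $b$ is not open, then the faces $xac$ and $xabc$ share a corner at $x$, so $x$ has degree $2$. If $b$ is open, the argument just given shows that $xab$ and $xbc$ are faces too, so $x$ has degree $3$. Both contradict the $5$-connectivity of $G$. So no counterexample exists.
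\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:frameexists}, $T$ has a $Q$-frame, with $Q=Q_5$ in the orientable case. This gives (iii). As $T$ has no $4$-faces, all the sets $I_F$ are nonempty. For any face $F$ of $Q$, the clique $V(F)$ separates $I_F$ from the other such sets, which gives (i).

The surface of $Q$ has nonzero first homology modulo $2$, and the cycle space of a complete graph is spanned by its $3$-cycles. So some $3$-cycle $Z$ of the frame is not a sum of cycles $\partial F$ modulo $2$. If $Z$ separated the surface of $T$, each side would be a union of regions, and $Z$ would be such a sum. This gives (ii). Finally, (i) shows that $T$ is not $5$-connected. A closed curve that follows $Z$ through the adjacent faces meets $T$ in three points and is non-contractible, so $T$ is not $4$-representative.
\end{proof}

\section{Concluding remarks}

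We close with three questions that our arguments do not answer.

\textbf{Longer faces.} Theorem~\ref{thm:force} confirms, for triangulations, the bound $4$ suggested by Krakovski and Mohar \cite{KM}. Our proof uses throughout that faces span cliques, so it does not extend directly to arbitrary embedded graphs. Can it be adapted to graphs with faces of bounded length?

\textbf{Larger cliques.} Do the triangulations with no $K_7$ minor admit a similar description by connected sums? The list of summands would have to be much richer, since $K_7$ embeds in neither the projective plane nor the Klein bottle.

\textbf{Local conditions.} In a triangulation, the neighbors of each vertex span a Hamiltonian subgraph. Which graphs with this property have no $K_6$ minor? Theorem~\ref{thm:three} does not use the embedding and may be a starting point.

\appendix
\section{Wheels, the Prism and $K_{3,3}$}

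\begin{proof}[Proof of Lemma~\ref{lem:critical}]
By hypothesis, every subdivision of $K_4$ in $H$ uses all vertices of $H$. We use this in the following form. Suppose that $H$ contains a subdivision of a graph $J$, and that $J-e$ contains a subdivision of $K_4$ for some edge $e$. Then the subdivision of $J$ is spanning, and $e$ is not subdivided in it.

\underline{Case 1: $H$ contains a subdivision of $K_{3,3}$.} Deleting any edge of $K_{3,3}$ leaves a subdivision of $K_4$. So $K_{3,3}$ is a spanning subgraph of $H$. An extra edge within one class would give a subdivision of $K_4$ that misses a vertex of the other class. Hence $H=K_{3,3}$.

\underline{Case 2: $H$ contains a subdivision of the prism.} Deleting an edge of a $3$-cycle of the prism leaves a subdivision of $K_4$. So $H$ is spanned by two $3$-cycles $a_1a_2a_3$ and $b_1b_2b_3$, and by disjoint paths $P_i$ from $a_i$ to $b_i$. These paths have no chords, since a chord would give a non-spanning subdivision.

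Suppose that there is a further edge $tt'$, say with $t\in P_1$ and $t'\in P_2$. It is neither $a_1a_2$ nor $b_1b_2$, so after exchanging the two $3$-cycles if necessary, $t\ne a_1$ and $t'\ne b_2$. Join $t$ to $a_1$ along $P_1$, to $a_2$ through $t'$ and $P_2$, and to $a_3$ through $b_1$, $b_3$ and $P_3$. With the cycle $a_1a_2a_3$ this is a subdivision of $K_4$ that misses $b_2$, a contradiction. So there are no further edges, and by the degree condition $H$ is the prism.

\underline{Case 3: neither of the above.} Take a subdivision of $K_4$, which exists by Theorem~\ref{thm:dirac}. Its six paths have no chords. If none of them has an interior vertex, then $H=K_4$ is a wheel. Otherwise an interior vertex of one path has a neighbor $h$ off that path. If $h$ were interior to another path, we would be in Case 1 or Case 2. So $h$ is one of the four original vertices, and $H$ contains a subdivided wheel with hub $h$ and four spokes.

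Deleting any spoke leaves a subdivision of $K_4$. So the spokes are not subdivided, and the rim $Z$ is a Hamiltonian cycle of $H-h$. Suppose that $Z$ has a chord $tt'$, and let $Z_1,Z_2$ be the two paths from $t$ to $t'$ in $Z$. If one of them contains three neighbors of $h$, we get a subdivision of $K_4$ that misses the interior of the other. Otherwise each $Z_i$ contains exactly two neighbors of $h$, both in its interior. Join $h$ to the cycle $Z_1+tt'$ by the two edges to $Z_1$, and by the path through its neighbor on $Z_2$ nearest to $t$. This subdivision of $K_4$ misses the other neighbor of $h$ on $Z_2$. Hence $Z$ has no chord, and by the degree condition $H$ is a wheel.
\end{proof}

\end{document}
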